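\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\EL}{\mathrm{E}}

\begin{document}

\begin{center}
\textbf{\LARGE A Note on the Most General Action}\\[.4cm]
\textbf{\LARGE for Fluids and Superfluids}\\[.6cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent The field-theoretical description of fluids and superfluids rests on a few invariants built from first derivatives of the comoving coordinates and of a phase. We determine all local actions with the same symmetries, allowing the Lagrangian to change by a total derivative. The result holds at any order in derivatives, in any dimension and for any number of normal or condensed abelian charges. The Wess--Zumino terms form an explicit list, which in $1+1$ dimensions contains an infinite series missed by the coset construction. In four or more dimensions we prove that such an action can reproduce a chiral anomaly if and only if the anomaly vanishes on the charges which retain the chemical-shift symmetry. This answers a question of Dubovsky, Hui and Nicolis. The classification is extended to $\mathcal N=1$ supersymmetry in four dimensions.
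\end{abstract}

\bigskip

The description of a perfect fluid by its comoving coordinates $\phi^I$ and a phase $\psi$ \cite{DGNR,DHNS} has become a standard tool.\footnote{See \cite{ENP} for a recent review.} In this language a normal fluid differs from a superfluid by one symmetry, the chemical shift \cite{DHNS,Nicolis}. Andrianopoli, D'Auria, Grassi and Trigiante \cite{ADGT} listed the Poincar\'e invariants with one derivative per field, identified the combination which survives in the normal phase, and extended the construction to superspace. A list of invariants does not exhaust the possible actions, since a Lagrangian need only be invariant up to a total derivative. Terms of this Wess--Zumino type were found in $1+1$ \cite{DHN} and in $2+1$ dimensions \cite{GS}. The most complete analysis we know of is due to Delacr\'etaz, Nicolis, Penco and Rosen \cite{DNPR}, building on \cite{NPR}. It covers one charge in up to four dimensions, and replaces the infinite-dimensional symmetry group by a finite-dimensional subgroup. As those authors point out, this may overlook some terms, and the method was not known to be exhaustive when space-time symmetries are broken.

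A related question was left open in \cite{DHN}: in more than two dimensions, does an anomaly require a more elaborate Wess--Zumino term, or must the chemical shift be given up? Actions for anomalous fluids have since been obtained by doubling the fields \cite{HLR,GLR}, or by using other variables and restricted variations \cite{Wiegmann,AC}. The undoubled action of \cite{HLR} was found there to have the wrong Ward identities, but we know of no proof that every such attempt must fail.

In this note we settle both problems. After recalling the formalism, we state the most general action and prove that it is complete, keeping the whole symmetry group. We then compare the normal and superfluid phases and determine which anomalies each can support. The supersymmetric extension is given at the end.

\bigskip

We work in $(d+1)$-dimensional Minkowski space, with the notation of \cite{DHNS,ADGT}. The fields are $\phi^I$, $I=1,\dots,d$, and one phase $\psi^a$ for each abelian charge. We split $a=(i,\alpha)$, where $i=1,\dots,N$ labels the normal charges and $\alpha$ the condensed ones. Besides the Poincar\'e algebra $\mathfrak p$, the symmetries are
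\begin{equation}\label{sym}
\delta\phi^I=\xi^I(\phi)\quad(\partial_I\xi^I=0)\,,\qquad \delta\psi^i=f^i(\phi)\,,\qquad \delta\psi^\alpha=c^\alpha\,,
\end{equation}
with $f^i$ arbitrary functions and $c^\alpha$ constants. We call this algebra $\mathfrak k$, and $\mathfrak k_0$ the subalgebra with $c^\alpha=0$. No discrete symmetry is imposed. The entropy current and the chemical potentials are
\begin{equation}
J^\mu=\epsilon^{\mu\nu_1\dots\nu_d}\,\partial_{\nu_1}\phi^1\cdots\partial_{\nu_d}\phi^d=b\,u^\mu\,,\qquad y^a=u^\mu\partial_\mu\psi^a\,,
\end{equation}
where $u^2=-1$, $b^2=\det B$ and $B^{IJ}=\partial_\mu\phi^I\partial^\mu\phi^J$. We also need two closed $d$-forms,
\begin{equation}
v=\dd\phi^1\wedge\dots\wedge\dd\phi^d\,,\qquad
\mathcal E=\frac1{d!}\,\epsilon_{\mu_0\dots\mu_d}\,u^{\mu_0}\,\dd u^{\mu_1}\wedge\dots\wedge\dd u^{\mu_d}\,,
\end{equation}
the second being dual to the Euler current \cite{GRS}. The equilibrium background is
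\begin{equation}\label{bkd}
\phi^I=b_0^{1/d}x^I\,,\qquad \psi^a=y^a_0\,t\,.
\end{equation}
Let $\vec w^{\,\alpha}$ be the spatial gradient of $\psi^\alpha$ in the rest frame of $u^\mu$. For one charge, the identity of \cite{ADGT} reads $\vec w^{\,2}=Z^IB^{-1}_{IJ}Z^J=X+y^2$, with $X=(\partial\psi)^2$ and $Z^I=\partial_\mu\psi\,\partial^\mu\phi^I$. The usual lowest-order Lagrangians are $\mathcal F(b,y)$ in the normal phase and $\mathcal F(b,y,X)$ in the superfluid one.

We consider all configurations with $B^{IJ}$ positive definite, $J^0>0$, and $(b,y^a,\vec w^{\,\alpha})$ in a given convex, rotation-invariant open set containing the background. A Lagrangian is \emph{local} if it is a smooth function of $x^\mu$, of the fields and of finitely many derivatives. It may be defined only patchwise, provided the Euler--Lagrange expressions agree on overlaps. We call it \emph{admissible} if these expressions are covariant under $\mathfrak p\oplus\mathfrak k$, that is, if its variation is locally a total derivative, off shell.

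Our first result is the following. \emph{Up to a total derivative, the admissible Lagrangians are exactly}
\begin{equation}\label{main}
L=\mathcal F\,\dd^{d+1}x+L_{\rm WZ}\,,
\end{equation}
\emph{where $\mathcal F$ is a Lorentz scalar built from $b,u^\mu,y^i,\partial_\mu\psi^\alpha$ and their derivatives, and $L_{\rm WZ}$ is a linear combination, with uniquely determined constant coefficients, of the terms}
\begin{align}
\text{any }d:\quad&\psi^a\,\dd\psi^{a'}\wedge v\quad(a<a')\,,\qquad
\psi^\alpha\,\dd\psi^\beta\wedge\mathcal E\quad(\alpha<\beta)\,,\label{wz1}\\
&\psi^{\alpha_0}\,\dd\psi^{\alpha_1}\wedge\dots\wedge\dd\psi^{\alpha_{d+1}}\quad(\alpha_0<\dots<\alpha_{d+1})\,,\label{wz2}\\
&\psi^\alpha\,\dd^{d+1}x\,,\label{wz3}\\
d=2:\quad&\phi^1\,\dd\phi^2\wedge\mathcal E\,,\label{wz4}\\
d=1:\quad&\psi^a\,\dd\phi\wedge\mathcal E\,,\qquad\phi\,\dd^2x\,,\qquad\chi\,\dd^2x\,,\label{wz5}\\
&\psi^i_\ell\,\dd\psi^j\wedge\dd\phi\quad(\ell\geq1;\ i\leq j\text{ for odd }\ell,\ i<j\text{ for even }\ell)\,.\label{wz6}
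\end{align}
Here, for $d=1$, $\chi$ is the rapidity of $u^\mu$, so that $\mathcal E=\pm\dd\chi$, and
\begin{equation}
\psi^i_\ell=\left(b^{-2}\,\partial^\mu\phi\,\partial_\mu\right)^\ell\psi^i\,.
\end{equation}
The operator in brackets gives $1$ on $\phi$, so that $\delta\psi^i_\ell=\partial_\phi^\ell f^i$ under a chemical shift. Since $\dd f(\phi)\wedge v=0$ for any $f$, the exterior derivative of each listed form is invariant. What has to be proved is that the list is complete and independent.

To show this, we first reduce the problem to Lie algebra cohomology, and then compute the cohomology. The reduction follows the approach of \cite{DW} for internal symmetries and of \cite{Anderson,AP,TV} for invariant variational problems. We give it in full, because our group is infinite-dimensional and does not act freely.

\bigskip

Let $\mathcal J$ be the space whose coordinates are $x^\mu$, the fields $\Phi^\Lambda=(\phi^I,\psi^a)$ and all their derivatives, restricted to the above domain. A point of $\mathcal J$ is a Taylor series of the fields about $x$. Every form on $\mathcal J$ is understood to depend on finitely many coordinates.

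Each point can be brought to a normal form. A Poincar\'e transformation sets $x=0$ and $u^\mu(0)=\delta^\mu_0$. The equation
\begin{equation}\label{g}
\Big(1+\frac1d\,\vec x\cdot\vec\partial\Big)\,g(\vec x)=J^0(0,\vec x)
\end{equation}
determines a series $g$ order by order. It states that the map $\vec x\mapsto g^{1/d}\vec x$ has the same Jacobian as $\vec x\mapsto\vec\phi(0,\vec x)$. There is therefore a unique Taylor series of an internal transformation after which
\begin{equation}\label{slice}
\phi^I(0,\vec x)=g^{1/d}x^I\,,\qquad\psi^i(0,\vec x)=0\,,\qquad\psi^\alpha(0)=0\,.
\end{equation}
The only freedom left is a simultaneous rotation of $\vec x$ and $\vec\phi$. Hence
\begin{equation}\label{prod}
\mathcal J=(\mathcal G\times\Sigma)/{\rm SO}(d)\,,
\end{equation}
where $\Sigma$ is the set of normal forms, and $\mathcal G$ consists of the Poincar\'e transformations and the Taylor series of the internal ones, both connected to the identity. The symmetries act on $\mathcal G$ only. As coordinates on $\Sigma$ we take the Taylor coefficients of $g$ and those of the fields which have not been fixed. Then $\Sigma$ is convex and ${\rm SO}(d)$ acts linearly on it.

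Equation (\ref{prod}) has three consequences. First, an invariant function is a rotation-invariant function on $\Sigma$. A point of $\Sigma$ can be reconstructed order by order from the Taylor series of $J^\mu$, $y^i$ and $\partial_\mu\psi^\alpha$, by solving $u^\mu\partial_\mu\phi^I=0$ and $u^\mu\partial_\mu\psi^i=y^i$ with the initial data (\ref{g}), (\ref{slice}). The strictly invariant Lagrangians are thus the first term of (\ref{main}).

Second, any form $\eta$ defines an invariant form $\langle\eta\rangle$: we take its values at the points of $\Sigma$, average over ${\rm SO}(d)$, and transport the result along the orbits. This operation leaves invariant forms unchanged, and commutes with every invariant linear operation which acts pointwise.

Third, the linear contraction of $\Sigma$ onto the background (\ref{bkd}) commutes with the symmetries. By the homotopy formula, the cohomology of invariant forms on $\mathcal J$ equals that on the orbit $\mathcal G/{\rm SO}(d)$ of the background. Invariant forms on the orbit are the relative Lie algebra cochains, so that
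\begin{equation}\label{lie}
H_{\rm inv}(\mathcal J)=H\big(\mathfrak p\oplus\mathfrak k,\mathfrak{so}(d)\big)\,,
\end{equation}
where each cochain involves finitely many Taylor coefficients of $\xi^I$ and $f^i$.

We shall use twice the following algebraic form of integration by parts. Let $R$ be the ring of polynomials in commuting derivatives $\partial_1,\dots,\partial_n$, let $z^1,\dots,z^n$ be anticommuting variables, and let $M$ be any $R$-module. With the Leibniz rule, $R\otimes M$ is a free module generated by $1\otimes M$. Exactness of the Koszul complex then gives:
\begin{itemize}
\item[(K)] The cohomology of $z\cdot\partial$ on $\Lambda(z)\otimes R\otimes M$ vanishes below degree $n$ in $z$. In degree $n$ it equals $M$, through $p(\partial)\otimes m\mapsto p(-\partial)\,m$.
\end{itemize}

\bigskip

Let us now relate Lagrangians to invariant forms. A basis of one-forms on $\mathcal J$ is given by $\dd x^\mu$ and the contact forms
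\begin{equation}
\vartheta^\Lambda_{\mu_1\dots\mu_k}=\dd\Phi^\Lambda_{\mu_1\dots\mu_k}-\Phi^\Lambda_{\mu_1\dots\mu_k\nu}\,\dd x^\nu\,,\qquad
\dd\vartheta^\Lambda_{\mu_1\dots\mu_k}=\dd x^\nu\wedge\vartheta^\Lambda_{\mu_1\dots\mu_k\nu}\,,
\end{equation}
where the lower indices denote derivatives. A form has \emph{contact degree} $r$ if each of its terms contains at least $r$ factors $\vartheta$. Its \emph{leading part} is its class modulo forms of contact degree $r+1$, and $\dd_H$ is the operator induced by $\dd$ on leading parts. The \emph{order} of a leading part is the largest total number of lower indices on the factors $\vartheta$ in one term. A transformation of $(x,\Phi)$ neither lowers the contact degree nor raises the order.

The operator $\dd_H$ raises the order by at most one. The piece $\dd_0$ which does raise it acts only on the factors $\vartheta$. It is pointwise, has constant coefficients, and commutes with the symmetries on terms of top order. For $r\geq1$ the products of $r$ contact forms span a direct summand of a tensor power of a free module. By (K), with $z^\mu=\dd x^\mu$, a $\dd_0$-closed expression with $r\geq1$ and fewer than $d+1$ factors $\dd x$ is therefore $\dd_0$-exact. Removing the terms of top order one at a time, we see that the same holds for $\dd_H$. We can now prove:
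\begin{itemize}
\item[(A)] A closed invariant form of contact degree $r\geq1$, whose leading part is locally $\dd_H$-exact, is the differential of an invariant form of contact degree $r$.
\end{itemize}
Let the leading part be $\eta=\dd_H\zeta$ locally. If the top-order part of $\zeta$ is $\dd_0$-closed, it can be removed without changing $\eta$. It follows that the top-order part of $\eta$ lies at each point in the image of $\dd_0$. As $\dd_0$ has constant coefficients, this part equals $\dd_0\zeta_0$ for a globally defined $\zeta_0$. Being invariant, it also equals $\dd_0\langle\zeta_0\rangle$. Subtracting $\dd\langle\zeta_0\rangle$ lowers the order of $\eta$, and after finitely many steps $\eta$ is gone. What remains is closed, invariant and of contact degree $r+1$. Its leading part is $\dd_H$-closed and has fewer than $d+1$ factors $\dd x$, so it is $\dd_H$-exact. We repeat the argument until the contact degree exceeds the degree of the form, which proves (A).

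Any $(d+2)$-form $\Theta$ has contact degree $1$. Integrating by parts, its leading part is equal, modulo $\dd_H$-exact terms, to a unique expression $\EL(\Theta)$ of order zero. By uniqueness, $\EL$ commutes with the symmetries. If $\beta$ is a $(d+1)$-form and $L$ is its part without contact factors, then
\begin{equation}
\EL(\dd\beta)=\EL(\dd L)=\frac{\delta S}{\delta\Phi^\Lambda}\,\vartheta^\Lambda\wedge\dd^{d+1}x\,,\qquad S=\int L\,.
\end{equation}
Thus $L$ is admissible when $\EL(\dd L)$ is invariant. The second statement we need is:
\begin{itemize}
\item[(B)] Let $\Theta$ be a $(d+2)$-form, possibly defined only patchwise, such that $\dd\Theta$ and $\EL(\Theta)$ are globally defined and invariant. Then there is an invariant form $\omega$ with $\dd\omega=\dd\Theta$ and $\EL(\omega)=\EL(\Theta)$.
\end{itemize}
Indeed, set $\Delta=\langle\EL(\Theta)\rangle$. Locally $\Theta-\Delta$ is the sum of an exact form and of a form $\Xi$ of contact degree $2$. The invariant form $\dd\Theta-\dd\Delta=\dd\Xi$ satisfies the hypotheses of (A) with $r=2$. It therefore equals $\dd\rho$, with $\rho$ invariant and of contact degree $2$, and we take $\omega=\Delta+\rho$.

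For an admissible $L$, statement (B) with $\Theta=\dd L$ gives a closed invariant form $\omega$ with the same field equations. Conversely, a closed invariant $\omega$ is locally $\dd\beta$, and $\beta$ defines an admissible Lagrangian. If $\beta$ can be chosen invariant, this Lagrangian is strictly invariant. If $L$ is strictly invariant, then $\omega-\dd\langle L\rangle$ is annihilated by $\EL$, and by (A) it is the differential of an invariant form. We conclude that
\begin{equation}\label{iso}
\frac{\text{admissible Lagrangians}}{\text{strictly invariant ones}+\text{total derivatives}}\;\cong\;H^{d+2}\big(\mathfrak p\oplus\mathfrak k,\mathfrak{so}(d)\big)\,.
\end{equation}

\bigskip

The main step in computing (\ref{iso}) is the cohomology of $\mathfrak k_0$ up to degree $d+2$.\footnote{For volume-preserving vector fields alone, see \cite{GuS} for the stable range and \cite{JRV} for the related problem of central extensions. We do not use these results.} We regard the Taylor coefficients of $\xi^I$ and $f^i$ as anticommuting ghosts, subject to $\partial_I\xi^I=0$ and its derivatives. Let $C^m$ be the space of polynomials of degree $m$ in the ghosts. The differential commutes with $\partial_I$ and is given by
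\begin{equation}
s\,\xi^I=\xi^J\partial_J\xi^I\,,\qquad s\,f^i=\xi^J\partial_Jf^i\,.
\end{equation}
We claim that for $d\geq2$ a basis of the cohomology in degrees up to $d+2$ is
\begin{equation}\label{basis}
1\,,\qquad\xi^1\cdots\xi^d\,,\qquad\xi^1\cdots\xi^d f^i\,,\qquad\xi^1\cdots\xi^d f^if^j\quad(i<j)\,.
\end{equation}
These cochains are closed. They are independent in cohomology, because they remain independent on the abelian subalgebra of constant shifts. It remains to bound from above the numbers $h_q=\dim H^q(\mathfrak k_0)$, $q>0$. We set $h_q=0$ for $q\leq0$.

Following a device used for gravitational anomalies \cite{BDK}, we adjoin anticommuting constants $z^I$ of degree one. The shift $\xi^I\to\xi^I+z^I$ of the undifferentiated ghost turns $s$ into $s+z\cdot\partial$, so that
\begin{equation}
H(s+z\cdot\partial)\cong\Lambda(z)\otimes H(\mathfrak k_0)
\end{equation}
as representations of ${\rm SL}(d)$. The complexes are sums of finite-dimensional representations, and we may keep only the singlets. Now $\mathfrak{sl}(d)$ is a subalgebra of $\mathfrak k_0$, so it acts trivially on $H(\mathfrak k_0)$, while the singlets in $\Lambda(z)$ are $1$ and $z^1\cdots z^d$. After we drop the ghost-free sector $m=0$, which is a direct summand, the singlet cohomology of $s+z\cdot\partial$ in degree $q$ has dimension $h_q+h_{q-d}$. As in any double complex of this kind, it is no larger than the cohomology of $z\cdot\partial$ alone:
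\begin{equation}\label{bound}
h_q+h_{q-d}\;\leq\sum_{p+m=q,\ m\geq1}\dim H^p(z\cdot\partial,C^m)^{{\rm SL}(d)}\,,
\end{equation}
where $p\leq d$ is the degree in $z$.

The module $C^1$ has $d+N$ generators and the single relation $\partial_I\xi^I=0$, that is
\begin{equation}
0\to R\to R^{\,d+N}\to C^1\to0\,.
\end{equation}
We tensor this sequence with a module $M$ and apply (K). The long exact sequence shows that $H^p(z\cdot\partial,C^1\otimes M)$ vanishes for $p<d-1$, and that for $p=d-1$ it consists of the elements of $M$ annihilated by all the $\partial_I$. For $M=\mathbb R$ this space is one-dimensional. For $M=(C^1)^{\otimes(m-1)}$ with $m\geq2$ it is zero. The reason is that, for $d\geq2$, every divergence-free polynomial field has the form $\xi^I=\partial_J\beta^{IJ}$ with $\beta^{IJ}$ antisymmetric and otherwise arbitrary. This substitution embeds $C^1$, and hence $M$, in a free module. Since $C^m$ is a direct summand of $(C^1)^{\otimes m}$, the only contribution to (\ref{bound}) with $p<d$ is one class at $(p,m)=(d-1,1)$.

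For $p=d$ the cohomology is $C^m$ modulo total derivatives. For $m=1$ it is spanned by $\xi^I$ and $f^i$, and contains $N$ singlets. For $m=2$ all derivatives can be moved onto the second factor. A singlet is then a bilinear expression whose symbol is an ${\rm SL}(d)$ invariant of one covector $k_I$ and at most two vectors $\xi,\xi'$. By the first fundamental theorem of invariant theory \cite{Weyl}, such invariants are generated by $k\cdot\xi$ and $k\cdot\xi'$, which vanish by the constraint, and, only for $d=2$, by $\det(\xi,\xi')$. The singlets are thus $f^if^j$, together with $\xi^1\xi^2$ if $d=2$. The bound (\ref{bound}) becomes
\begin{equation}
h_q=0\quad(q<d)\,,\qquad h_d\leq1\,,\qquad h_{d+1}\leq N\,,\qquad h_{d+2}+h_2\leq\binom N2+\delta_{d,2}\,.
\end{equation}
The class $\xi^1\cdots\xi^d$ gives $h_d=1$, hence $h_2=\delta_{d,2}$. The classes (\ref{basis}) then saturate all the bounds, and the claim is proved.

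For $d=1$ the ghost $\xi$ is constant and $s=\xi\,\partial$. A polynomial in the $f^i$ and their derivatives is annihilated by $\partial$ only if it is constant. The cohomology thus consists of $1$ and of $\xi$ times such polynomials modulo total derivatives. Since $\partial^\ell f^i\,f^j\simeq(-1)^{\ell+1}\partial^\ell f^j\,f^i$, a basis up to degree $3$ is given by (\ref{basis}) and
\begin{equation}\label{basis1}
\xi\,\partial^\ell f^i\,f^j\,,
\end{equation}
with $\ell,i,j$ in the range (\ref{wz6}).

Since $\mathfrak k$ is the direct sum of $\mathfrak k_0$ and an abelian algebra, $H(\mathfrak k)=H(\mathfrak k_0)\otimes\Lambda(c^\alpha)$. Each class found above is the restriction of a closed invariant form on $\mathcal J$, obtained by the replacements
\begin{equation}\label{repl}
\xi^1\cdots\xi^d\to v\,,\qquad f^i\to\dd\psi^i\,,\qquad\partial^\ell f^i\to\dd\psi^i_\ell\,,\qquad c^\alpha\to\dd\psi^\alpha\,.
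\end{equation}

The Poincar\'e factor is included by means of the Hochschild--Serre spectral sequence \cite{HS}. For the ideal $\mathfrak t\subset\mathfrak p$ of translations, its second term is $H(\mathfrak{so}(1,d),\mathfrak{so}(d);H(\mathfrak t))$. Only the Lorentz singlets of $H(\mathfrak t)$ contribute, because the quadratic Casimir acts as zero in cohomology and is invertible on the other representations which occur. The singlets are $1$ and $\dd^{d+1}x$, and the invariant forms on the hyperboloid $u^2=-1$ are $1$ and $\mathcal E$. All of them are closed, so their products form a basis of $H(\mathfrak p,\mathfrak{so}(d))$.

For the ideal $\mathfrak k\subset\mathfrak p\oplus\mathfrak k$ the second term is $H(\mathfrak p,\mathfrak{so}(d))\otimes H(\mathfrak k)$. By (\ref{repl}) all its elements of degree at most $d+2$ are represented by closed forms, so the higher differentials vanish on them. In these degrees, therefore,
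\begin{equation}\label{final}
H\big(\mathfrak p\oplus\mathfrak k,\mathfrak{so}(d)\big)={\rm span}\{1,\mathcal E\}\otimes H(\mathfrak t)^{\rm Lorentz}\otimes H(\mathfrak k)\,.
\end{equation}
We can now read off the part of degree $d+2$. The group $H^{d+2}(\mathfrak k)$ gives the first term of (\ref{wz1}), and (\ref{wz2}) and (\ref{wz6}). The product $\mathcal E\wedge H^2(\mathfrak k)$ gives the second term of (\ref{wz1}), the term (\ref{wz4}) and the first term of (\ref{wz5}). The product $\dd^{d+1}x\wedge H^1(\mathfrak k)$ gives (\ref{wz3}) and $\phi\,\dd^2x$. Finally $\mathcal E\wedge\dd^{d+1}x$ has the right degree only for $d=1$, where it gives $\chi\,\dd^2x$. Together with (\ref{iso}), this proves (\ref{main}).

\bigskip

Let us apply the result to the system considered in \cite{Nicolis,ADGT}. It has a single charge, which is normal above the critical temperature and condensed below it.
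\begin{itemize}
\item For $d\geq3$ the normal phase has no Wess--Zumino term. The superfluid has only the tadpole (\ref{wz3}), which must be dropped if (\ref{bkd}) is to be a solution. Thus $\mathcal F(b,y)$ and $\mathcal F(b,y,X)$, with their strictly invariant derivative corrections, are the most general Lagrangians. The term $a\wedge(\dd a)^n$ with $a=\dd\psi+y\,u_\mu\dd x^\mu$, proposed in \cite{DHN} for $d=2n$, is no exception: it differs by a total derivative from the invariant $y^{n+1}u\wedge(\dd u)^n$.

\item For $d=2$ both phases have exactly one further term, (\ref{wz4}). It is the term related to the Hall viscosity in \cite{GS,DNPR}.

\item For $d=1$ the normal phase has the infinite series $b\,y\,\psi_\ell$, with $\ell=1,3,5,\dots$, besides (\ref{wz5}).\footnote{The first term of (\ref{wz5}) is attributed in \cite{DNPR} to supersolids only. It is admissible for a normal fluid too, since $f(\phi)\,\dd\phi\wedge\mathcal E$ is exact.} The first member is the term of \cite{DHN}. The others are strictly invariant when $f(\phi)$ is linear, which is why the method of \cite{NPR,DNPR} could not detect them. To see their effect, take $\mathcal F(b,y)+c\,b\,y\,\psi_\ell$, with $\mathcal F$ even in $y$, and expand about $y_0=0$. The phase decouples, with quadratic Lagrangian $\frac12\mathcal F_{yy}\dot\psi^2+c\,b_0^{1-\ell}\,\dot\psi\,\partial_x^\ell\psi$. One of its two static modes starts to propagate, with
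\begin{equation}
\omega=(-1)^{(\ell-1)/2}\,\frac{2c\,b_0^{1-\ell}}{\mathcal F_{yy}}\,k^\ell\,.
\end{equation}
Strictly invariant terms even in $\psi$ cannot do this, since at quadratic order they contain $\psi$ only through $\dot\psi$.
\end{itemize}

The two phases differ more sharply when the charges are coupled to background gauge fields $A^a$, with $\delta A^a=\dd\lambda^a$ and $\delta\psi^a=-\lambda^a$. Let $d$ be odd, and suppose that the action, while still invariant under $\mathfrak p\oplus\mathfrak k$, has the anomalous variation
\begin{equation}\label{anom}
\delta_\lambda S=\int\lambda^a\,Q_a(F)\,,\qquad F^a=\dd A^a\,,
\end{equation}
where the $Q_a$ are homogeneous polynomials. The anomaly polynomial $P=F^aQ_a(F)$ has degree $n=(d+3)/2$. Our second result is that, \emph{for $d\geq3$, a local action with these properties exists if and only if}
\begin{equation}\label{crit}
P\big|_{F^\alpha=0}=0\,.
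\end{equation}

To show that (\ref{crit}) is necessary, we add $A^a_\mu$ and its derivatives to the coordinates of $\mathcal J$, and replace $\partial\psi$ by $\partial\psi+A$ in the definition of the domain. Then $A^a=A^a_\mu\dd x^\mu$ and $F^a=\dd A^a_\mu\wedge\dd x^\mu$ are forms on $\mathcal J$. Fix a non-zero vector $e^a$ with $e^\alpha=0$, and consider the transformations
\begin{equation}\label{torus}
\delta x^I=\delta\phi^I=\tau^I\,,\qquad\delta A^a_I=e^a\kappa_I\,,\qquad\delta\psi^a=e^a\kappa_I\,(\phi^I-x^I)\,,
\end{equation}
with constant $\tau^I,\kappa_I$. The parameter $\tau^I$ combines a translation with a shift of $\phi^I$. The parameter $\kappa_I$ combines the gauge transformation $\lambda^a=e^a\kappa_Ix^I$ with a linear chemical shift. These transformations commute, and define a free action of $\mathbb R^{2d}$ on $\mathcal J$. Each orbit meets the set $x^I=0$, $\sum_ae^aA^a_I=0$ exactly once. The operation $\langle\ \rangle$ can thus be defined for this group, and (A) and (B) hold for it.

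Consider now
\begin{equation}
\Theta=\dd L-A^a\wedge Q_a(F)\,,\qquad\dd\Theta=-P(F)\,.
\end{equation}
The form $\dd\Theta$ is invariant under (\ref{torus}). The variation of $\Theta$ is $\dd(\delta L-\lambda^aQ_a)$, and by (\ref{anom}) the part of $\delta L-\lambda^aQ_a$ without contact factors is a total derivative. Hence $\EL(\Theta)$ is invariant as well. By (B), $P(F)=-\dd\omega$ for an invariant $\omega$.

We restrict this equation to one orbit, with coordinates $(\tau^I,\kappa_I)$. There $\omega$ has constant coefficients and is closed, while $F^a=e^a\,\dd\kappa_I\wedge\dd\tau^I$. It follows that
\begin{equation}\label{obstr}
P(e)\,\big(\dd\kappa_I\wedge\dd\tau^I\big)^n=0\,.
\end{equation}
The $n$-th power of a symplectic form in $2d$ dimensions is non-zero when $n\leq d$, that is, when $d\geq3$. Then $P(e)=0$ for all such $e^a$, which is (\ref{crit}). For $d=1$ equation (\ref{obstr}) is empty, in agreement with the existence of the anomalous action of \cite{DHN}.

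Conversely, if (\ref{crit}) holds we can write $P=F^aQ'_a$ with $Q'_i=0$. The difference $W_a=Q_a-Q'_a$ obeys $F^aW_a=0$. By Euler's identity $W_a=F^{a'}W_{aa'}$, where $W_{aa'}=\frac1n(\partial W_a/\partial F^{a'}-\partial W_{a'}/\partial F^a)$. The usual Goldstone coupling with a local counterterm,
\begin{equation}
L=-\psi^\alpha\,Q'_\alpha(F)-\tfrac12\,A^a\wedge A^{a'}\wedge W_{aa'}(F)\,,
\end{equation}
is then admissible and has the variation (\ref{anom}). It can be added to any gauge-invariant admissible Lagrangian.

In particular, a single anomalous charge in four dimensions admits a local action for $\phi^I$ and $\psi$ in the superfluid phase, and admits none in the normal phase, at any order in derivatives. Of the two alternatives raised in \cite{DHN}, it is the chemical shift that has to be given up. The proof used only (\ref{torus}), so the conclusion survives if boosts, rotations, non-constant $\xi^I$ and non-linear chemical shifts are all abandoned. It also covers a compact non-abelian group in its normal phase, since the fields can be restricted to a maximal torus, and an invariant polynomial is determined by its values there.

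The obstruction concerns actions, and does not forbid the anomalous hydrodynamic equations of \cite{SS}. Nor does it conflict with the doubled actions of \cite{GLR}: there only the diagonal shift is imposed, and $P(F_1)-P(F_2)$ vanishes on the diagonal.

\bigskip

We finally turn to supersymmetry, for $\mathcal N=1$ in four dimensions and without gauge fields. In \cite{ADGT} supersymmetry acts on the $\phi^I$. In order to retain the whole algebra (\ref{sym}), we let it act on space-time instead, in the manner of Volkov and Akulov \cite{VA}, as was done for fluids in \cite{HKO}. The new field is a Majorana spinor $\theta(x)$, the phonino, and
\begin{equation}
\delta\theta=\epsilon\,,\qquad\delta x^\mu=-\frac i2\,\bar\epsilon\,\Gamma^\mu\theta\,,\qquad\delta\phi^I=\delta\psi^a=0\,.
\end{equation}
These transformations commute with $\mathfrak k$ and preserve $\Pi^\mu=\dd x^\mu+\frac i2\bar\theta\Gamma^\mu\dd\theta$. We define $u^\mu$ and $\mathcal E$ as before, with $\partial_\mu$ replaced by the covariant derivative dual to $\Pi^\mu$.

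The normal form (\ref{slice}) is now reached after a supertranslation has set $x=\theta=0$. The derivatives of $\theta$ become further linear coordinates on $\Sigma$, and ${\rm SO}(3)$ is replaced by ${\rm Spin}(3)$. The proofs of (A) and (B) used only (\ref{prod}) and the fact that the symmetries are transformations of $(x,\Phi)$, so they are unchanged. Hence (\ref{iso}) and (\ref{final}) hold, with $\mathfrak t$ the supertranslation algebra.

The cohomology of this algebra was computed in \cite{Brandt} (see also \cite{MSX}). Its Lorentz singlets are spanned by $1$ and by the closed forms
\begin{equation}
\mu_3=\Pi^\mu\,\dd\bar\theta\,\Gamma_\mu\dd\theta\,,\qquad
\mu_4=\Pi^\mu\Pi^\nu\,\dd\bar\theta\,\Gamma_{\mu\nu}\dd\theta\,,\qquad
\tilde\mu_4=\Pi^\mu\Pi^\nu\,\dd\bar\theta\,\Gamma_5\Gamma_{\mu\nu}\dd\theta\,,
\end{equation}
where wedge products and the phases needed for reality are understood. These are the cocycles of the superstring and of the supermembrane \cite{AT}. They take the place of $\dd^4x$ in (\ref{final}).

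Collecting the terms of degree five, we obtain our third result. \emph{Modulo strictly invariant Lagrangians and total derivatives, a basis of the admissible supersymmetric Lagrangians is given by (\ref{wz1}), (\ref{wz2}) and}
\begin{equation}
\psi^\alpha\,\dd\psi^\beta\wedge\mu_3\quad(\alpha<\beta)\,,\qquad\psi^\alpha\,\mu_4\,,\qquad\psi^\alpha\,\tilde\mu_4\,.
\end{equation}
With one charge, the normal fluid has no Wess--Zumino term and the superfluid has exactly two. On the background (\ref{bkd}) they give the phonino the gradient terms $y_0\,\epsilon^{IJK}\bar\theta\,\Gamma_{IJ}\partial_K\theta$ and $y_0\,\epsilon^{IJK}\bar\theta\,\Gamma_5\Gamma_{IJ}\partial_K\theta$, which have the same number of derivatives as its kinetic term.

All the above concerns off-shell symmetries of local, non-dissipative actions in flat space. We have not treated gravitational anomalies, nor terms which are invariant only on shell, such as the one of \cite{GRS} when written in terms of the phase. The same reduction may be useful for these questions, and for classifying the Wess--Zumino terms of the doubled actions which describe dissipation.

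\end{document}
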